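\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\aegis}{AE$\bar{\hbox{g}}$IS}
\newcommand{\ms}{\,\text{m\,s}^{-1}}
\newcommand{\Vcm}{\,\text{V\,cm}^{-1}}

\begin{document}

\title{Antihydrogen Production:\\ Advances beyond the Motional Stark Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \aegis{} experiment forms antihydrogen from Rydberg positronium in a $1\,$T field. In its collinear scheme, ionization by the motional electric field is expected to cap the Rydberg level at $n=32$, the tolerable transverse velocity falling as $n^{-4}$. It is shown here that a laser-excited atom cannot self-ionize if its transverse velocity is below $\alpha c/2n$, whatever the magnetic field strength. This raises the loss-free level from 32 to 80, or enlarges the loss-free acceptance at $n=32$ by a factor of 6.3. An explicit quantum-mechanical bound extends the result to electric fields. With $10\Vcm$ along the axis, the two figures are 42 and 3.7, at an ionization probability below $10^{-6}$ after $1\,\mu$s. Inhomogeneous trap fields are also treated. The results are theoretical and concern the survival of positronium; no formation cross-section is calculated.
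\end{abstract}

\section{Introduction}

The dominance of matter in the universe is unexplained, which is a reason to compare matter and antimatter in every accessible way. ALPHA has shown that antihydrogen falls downwards, with an uncertainty of about $0.2\,g$ \cite{alpha}. \aegis{} intends to test the Weak Equivalence Principle with a pulsed beam, and for this it needs many more atoms than its first source delivered \cite{amsler,source}.

These atoms are made by charge exchange between trapped antiprotons and Rydberg positronium (Ps). Classical calculations at zero field give a cross-section equal to $n^4$ times a function of $k=v/v_n$. Here $v$ is the Ps speed and
\begin{equation}
v_n=\frac{\alpha c}{2n}=\frac{1.094\times10^6\ms}{n}
\end{equation}
is the orbital speed of the positron. The cross-section drops rapidly once $k$ exceeds 2--3 \cite{krasnicky}. One therefore wants slow atoms in high levels, and they must survive the magnetic field of the trap. This paper proves that they survive over a much larger range than the present design assumes.

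\section{Current limit and earlier results}

An atom crossing a magnetic field $B$ with transverse velocity $v_\perp$ feels an electric field $v_\perp B$. The accepted limit equates this to the static ionization field \cite{castelli,antonello}:
\begin{equation}\label{old}
v_\perp<v_S=\frac{6.8\,\text{eV}}{9\,e\,a_0\,B\,n^4}.
\end{equation}
At $1\,$T, $v_S=1.43\times10^{10}\,n^{-4}\ms$. This law roughly reproduces the self-ionization measured for $14\le n\le22$ \cite{antonello}, and the first phase of \aegis{} was restricted to $n\le18$.

The collinear scheme reported by Rien\"acker reduces $v_\perp$ by sending Ps along the field. The remaining angular spread is stated to allow $n=32$ \cite{source}. That report does not quote the corresponding velocity. I take it from Eq.~(\ref{old}), which gives $v_\perp=1.36\times10^4\ms$. Later work still treats self-ionization as a principal constraint and proposes transmission converters to mitigate it \cite{pos}. I know of no higher published design limit for this scheme.

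Another line of work concerns the exact two-body problem in a uniform magnetic field. The pseudomomentum is conserved \cite{gorkov}, and the continuum threshold does not depend on its transverse part \cite{ahs}. For Ps, this structure has been used to predict long-lived states in an outer potential well \cite{ackermann} and to calculate charge exchange in a field \cite{krasnicky}. Magnetic suppression of the tunnelling ionization of moving atoms is also known \cite{popov}.

For a uniform magnetic field alone, the criterion derived below follows from this known threshold and the energy balance of the excitation. To my knowledge, it has not been used to replace Eq.~(\ref{old}). It is also insufficient for a trap, where an axial electric field makes every state metastable and inhomogeneous fields destroy the conservation of pseudomomentum. The contribution of this paper is the new design limit, with explicit bounds showing how much of it persists in such fields.

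\section{Advances and goals for the next stage}

A replacement for Eq.~(\ref{old}) has to meet the following requirements:
\begin{itemize}
\item[-] It must cover every state the lasers populate, since the sublevels are strongly mixed.
\item[-] It must allow for electric fields and for tunnelling.
\item[-] It must tolerate fields that vary along the flight path.
\item[-] Its distance from the true energetic threshold should be known.
\end{itemize}
The starting point is that a magnetic field does no work. The motional field can separate the charges only at the expense of the transverse kinetic energy of the atom. Equation~(\ref{old}) treats this finite supply as unlimited.

\paragraph{Energy of the excited atom.}
Atomic units are used from here on. Then $v_n=1/2n$ and $v_S=1/(36Bn^4)$, while $1\,\text{T}=4.254\times10^{-6}$, $1\Vcm=1.9447\times10^{-10}$ and $1\,\mu\text{s}=4.134\times10^{10}$. The positron (1) and electron (2) are described by the Pauli Hamiltonian
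\begin{equation}
H_{\rm tot}=\tfrac12\sum_{i=1,2}(\boldsymbol\sigma_i\cdot\boldsymbol\pi_i)^2-\frac1r+\Phi,
\qquad \Phi=\phi(\mathbf r_1)-\phi(\mathbf r_2).
\end{equation}
The $\boldsymbol\pi_i$ are the kinetic momenta, $\mathbf r=\mathbf r_1-\mathbf r_2=(x,y,z)$, and $\mathbf E=-\nabla\phi$ is the static electric field. Annihilation, radiative transitions after the pulse and collisions are separate processes and are not included.

In a uniform field $\mathbf B\parallel\hat{\mathbf z}$, the pseudomomentum $\mathbf K=\boldsymbol\pi_1+\boldsymbol\pi_2+\mathbf B\times\mathbf r$ is conserved. For $\mathbf K=2\mathbf v$, $\phi=0$ and suitable transverse axes, the orbital Hamiltonian is $v_z^2+p^2+W$ \cite{gorkov,ahs,krasnicky}, with
\begin{equation}\label{W}
W=\Big(v_\perp-\frac{Bx}{2}\Big)^2+\frac{B^2y^2}{4}-\frac1r .
\end{equation}
The static-field picture behind Eq.~(\ref{old}) drops the terms in $B^2$.

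A ground-state ortho-Ps atom with $m_S=\pm1$ has no spin Zeeman shift, and its energy is $v^2-1/4$. Using the $1S$ orbital as a trial function in Eq.~(\ref{W}) shows that the field raises this by at most $2B^2$. That is $1\,$neV at $1\,$T and is neglected. The lasers cross the field at right angles and supply a total photon energy
\begin{equation}
\omega=\frac14-\frac1{4n^2}.
\end{equation}
This defines $n$. It is the effective quantum number of Ref.~\cite{antonello}, up to the Doppler, recoil and field shifts of the first excitation step. To lowest order in the light fields, the excited atom then has total energy $v^2-v_n^2$, whichever states are populated. For broadband light, taking $\omega$ at the upper edge of the spectrum gives an upper bound on the energy.

Two settings can be treated together.
\begin{itemize}
\item[(A)] \emph{Uniform fields.} A transverse electric field is removed by passing to the frame drifting at $\mathbf E\times\mathbf B/B^2$, to which $v_\perp$ and $\omega$ then refer. The axial momentum $P_z=2v_z$ is conserved. Put $H=H_{\rm tot}-P_z^2/4$, $q=|z|$, $F=|E_z|$ and $u=v_\perp$.
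\item[(B)] \emph{Arbitrary smooth, bounded, static fields.} Put $H=H_{\rm tot}$, $q=r$, $F=\sup|\mathbf E|$, $B=\sup|\mathbf B|$ and $u=v$.
\end{itemize}
In both settings the excited atom has $H\le u^2-v_n^2$, and
\begin{equation}\label{form}
H=T-\frac1r+\Phi,\qquad T\ge0,\qquad q\le r,\qquad|\Phi|\le Fq .
\end{equation}
In (A), positivity follows from $T=p_z^2+\frac12\sum_i(\boldsymbol\sigma_i\cdot\boldsymbol\pi_{i\perp})^2$.

\paragraph{A first result: quantum stability.}
Suppose that
\begin{equation}\label{new}
u^2\le v_n^2-b\qquad\text{for some } b>2\sqrt F ,
\end{equation}
and that $B+b\le1$, as is true in any laboratory field. Choose $w>2\sqrt F$ and $\kappa>0$ with $w+\kappa^2<b$. Let $q_1<q_2$ solve $1/q+Fq=w$. They enclose a potential barrier of width
\begin{equation}
d=q_2-q_1=\sqrt{w^2-4F}\,/F .
\end{equation}
For $F=0$, set $q_1=1/w$ and $q_2=\infty$.

Let $\tilde H$ be $H$ with $\Phi$ switched off for $q>q_2$, and let $\Pi$ be its spectral projector onto energies $\le-b$. The excited atom is represented by an \emph{arbitrary} normalized state $\psi$ in the range of $\Pi$. For $F=0$ this is exactly the energy condition above. For $F>0$ it is the usual definition of a metastable state prepared inside a barrier \cite{shape}. It is appropriate because the lasers act at separations of nanometers, whereas $q_2$ is micrometers. The state then evolves with the full $H$.

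\emph{With $f=\kappa\max(q-q_1,0)$ and $A=5/(b-w-\kappa^2)$, one has}
\begin{equation}\label{loc}
\|e^{f}\,\Pi\|\le A .
\end{equation}
\emph{For $F=0$ the atom never ionizes. For $F>0$ and $\kappa q_2\ge1$, the probability of finding the pair beyond the barrier at time $t$ obeys}
\begin{equation}\label{prob}
P_{\rm ion}(t)=\big\|\mathbf 1_{q>q_2}\,e^{-iHt}\psi\big\|^2\le A^2\,(1+wt)^2\,e^{-2\kappa d}.
\end{equation}

The proof uses the exponential weights of Combes, Thomas and Agmon \cite{weights} and has four steps.

(i) \emph{Filling the well.} Let $U=(1/r-\Phi)\mathbf 1_{q<q_1}$ and $H'=\tilde H+U$. The potential in $H'$ vanishes for $q<q_1$. By Eq.~(\ref{form}), it is at least $-1/q-Fq\ge-w$ for $q_1\le q\le q_2$, and at least $-1/q_2\ge-w$ beyond. Hence $H'\ge-w$.

(ii) \emph{The size of $U$.} Take a normalized $\chi$ in the range of $\Pi$ and put $X=\|\chi/r\|$. The truncated $\Phi$ is bounded by $w$, so
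\[
\langle T\rangle\le-b+X+w\le X .
\]
The Hardy and diamagnetic inequalities give $X^2\le4\|\boldsymbol\pi_i\chi\|^2$ for each particle. In (A) they are applied at $P_z=0$, since $H$ does not depend on $P_z$. The spin terms in $T$ have norm at most $B$, so averaging over the two particles yields
\[
X^2\le4(\langle T\rangle+B)\le4(X+B).
\]
Thus $X\le4+B$ and $\|U\Pi\|\le4+B+w\le5$.

(iii) \emph{Localization.} The operator $e^{-sH'}e^{s\tilde H}\Pi$ has norm at most $e^{-(b-w)s}$. Integrating its derivative over $s$ gives
\begin{equation}\label{syl}
\Pi=\int_0^\infty e^{-sH'}\,U\,e^{s\tilde H}\,\Pi\,ds .
\end{equation}
Let $f_N=\min(f,N)$. As quadratic forms,
\[
\text{Re}\,\big(e^{f_N}H'e^{-f_N}\big)=H'-(df_N/dq)^2\ge-w-\kappa^2 ,
\]
and therefore $\|e^{f_N}e^{-sH'}e^{-f_N}\|\le e^{(w+\kappa^2)s}$. Since $f_N=0$ wherever $U\neq0$, Eq.~(\ref{syl}) gives
\[
\|e^{f_N}\Pi\|\le5\int_0^\infty e^{-(b-w-\kappa^2)s}\,ds=A .
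\]
Letting $N\to\infty$ proves Eq.~(\ref{loc}).

(iv) \emph{Time evolution.} The state $\tilde\psi(t)=e^{-i\tilde Ht}\psi$ stays in the range of $\Pi$, so it is exponentially localized in $q$ at all times. In (A) it cannot separate sideways either, because $\mathbf B\times\mathbf r=(\mathbf K-\boldsymbol\pi_1-\boldsymbol\pi_2)_\perp$, where $\mathbf K$ is conserved and the kinetic energy is bounded by (ii). For $F=0$ we have $\tilde H=H$, and the proof is complete.

For $F>0$, the function $qe^{-\kappa q}$ decreases beyond $q_2$, and $Fq_2\le w$. Equation~(\ref{loc}) then gives
\[
\|(H-\tilde H)\tilde\psi(t)\|\le wAe^{-\kappa d},\qquad
\|\mathbf 1_{q>q_2}\tilde\psi(t)\|\le Ae^{-\kappa d}.
\]
By Duhamel's formula, the first bound implies $\|e^{-iHt}\psi-\tilde\psi(t)\|\le wtAe^{-\kappa d}$. Adding the second and squaring proves Eq.~(\ref{prob}). \hfill$\square$

\medskip
Tunnelling requires little margin beyond $2\sqrt F$. For $F=10\Vcm$, where $2\sqrt F=8.82\times10^{-5}$, take $b=10^{-4}$, $w=9.5\times10^{-5}$ and $\kappa=2.1\times10^{-3}$. Then $A=8.47\times10^6$, $\kappa d=38.12$ and $P_{\rm ion}<10^{-6}$ up to $t=1\,\mu$s. In that time an atom at $5\times10^4\ms$ travels $5\,$cm. For $F=1\Vcm$, take $b=3.1\times10^{-5}$, $w=3\times10^{-5}$ and $\kappa=8\times10^{-4}$. Then $A=1.39\times10^7$, $\kappa d=45.5$ and $P_{\rm ion}<10^{-12}$ over the same time.

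\paragraph{A second result: fast atoms in an inhomogeneous trap.}
Setting (B) covers any trap, but it restricts the total speed. For faster atoms, an inhomogeneous electric field can transfer axial kinetic energy to the internal motion. This transfer can be bounded for classical trajectories, the description also used in Ref.~\cite{krasnicky}.

Let $\mathbf B$ be uniform, and let the pair move in a convex region where $|\mathbf E|\le F$. Fix a length $R$ larger than the initial separation. Let $G(Z)$ be the largest value of $|\partial_z\mathbf E|$ in the region within an axial distance $R$ of the plane at $Z$, and put $\Lambda=\int G\,dZ$. This measures the total variation of the field along the flight path.

\emph{For any axial velocity, the separation stays below $R$ throughout the region if}
\begin{equation}\label{inh}
v_n^2-v_\perp^2>\frac1R+(F+\Lambda)R .
\end{equation}

To prove this, let $Z$ and $V_z$ be the axial position and velocity of the center of mass. Put $\varepsilon=H_{\rm tot}-V_z^2$, which starts at $\varepsilon_0\le v_\perp^2-v_n^2$. The magnetic force has no axial component, so
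\[
\dot\varepsilon=-V_z\,[E_z(\mathbf r_1)-E_z(\mathbf r_2)] .
\]
A static field satisfies $\nabla E_z=\partial_z\mathbf E$. Hence $|\dot\varepsilon|\le R\,G(Z)\,|\dot Z|$ as long as $r\le R$.

If $v_z^2\le\Lambda R$, energy conservation gives $\varepsilon\le\varepsilon_0+v_z^2\le\varepsilon_0+\Lambda R$. If $v_z^2>\Lambda R$, then $Z$ is monotonic until $V_z$ first vanishes, and integration gives the same bound up to that time. That bound implies $V_z^2\ge v_z^2-\Lambda R>0$, so $V_z$ never vanishes. In both cases $\varepsilon\le\varepsilon_0+\Lambda R$. Reaching $r=R$ would require $\varepsilon\ge-1/R-FR$, which contradicts Eq.~(\ref{inh}). \hfill$\square$

\medskip
Trap fields vary over millimeters and $R$ is about a micrometer, so $\Lambda$ hardly depends on $R$. With $\Lambda$ replaced by an upper bound and $R=(F+\Lambda)^{-1/2}$, Eq.~(\ref{inh}) becomes Eq.~(\ref{new}) with $u=v_\perp$ and $b>2\sqrt{F+\Lambda}$.

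\paragraph{Finally: the energetic threshold is reached.}
\emph{For $F=0$ and $n>B^{-1/3}/3$, that is $n\ge21$ at $1\,$T, no potential barrier protects atoms with $v_\perp$ just above $v_n$.}

Follow the $x$ axis from the origin to $x_0=2v_\perp/B$, and then move parallel to the field. On the second leg, $W=-1/r<0$. On the first, $x(v_\perp-Bx/2)^2$ has the maximum $8v_\perp^3/27B$. Thus $W\le0$ along the whole path if $v_\perp\le\frac32B^{1/3}$. The stated range of $n$ is the one in which $v_n<\frac32B^{1/3}$. A pair with small positive energy $v_\perp^2-v_n^2$ therefore has an energetically open path to infinity. \hfill$\square$

\medskip
Quantum mechanically, the continuum for $m_S=\pm1$ begins higher by the Landau zero-point energy, $0.12\,$meV at $1\,$T \cite{ahs,ackermann}. This is less than 2\% of $v_n^2$ at $n=32$. Atoms above threshold may still live long enough to be useful, but they are not counted here.

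The protected atoms are also distinct from the outer-well states of Ref.~\cite{ackermann}. A stationary point of $W$ requires $y=z=0$, $x>0$ and $v_\perp B=B^2x/2+1/x^2$. This needs $v_\perp\ge(27B/16)^{1/3}$, or $4.2\times10^4\ms$ at $1\,$T. For $n\ge27$, the whole range $v_\perp<v_n$ has only the Coulomb well, which is where the lasers act.

\paragraph{The combined gain.}
Without electric fields, the new and old velocity limits have the ratio
\begin{equation}
v_n/v_S=18\,B\,n^3 .
\end{equation}
At $1\,$T this exceeds one for $n\ge24$. The measurements of Ref.~\cite{antonello} end at $n=22$, so there is no conflict with them. The loss-free acceptance, defined as an area in transverse velocity, grows by the square of the ratio. The factor is 6.3 at $n=32$ and 24 at $n=40$. Table~\ref{tab} includes the electric fields.

\begin{table}[ht]
\centering
\caption{Limits at $1\,$T. The velocity limit and acceptance refer to $n=32$. The highest level refers to $v_\perp=1.36\times10^4\ms$. The electric fields are examples, not measured \aegis{} values. The last row is classical.}
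\label{tab}
\medskip
\small
\begin{tabular}{lcccc}
\hline
 & $b$ & Limit on $v_\perp$ & Relative & Highest\\
 & (meV) & ($10^4\ms$) & acceptance & $n$\\
\hline
Present limit, Eq.~(\ref{old}) & -- & 1.36 & 1 & 32\\
No electric field & $\to0$ & 3.42 & 6.3 & 80\\
Axial field, $1\Vcm$ & 0.84 & 3.19 & 5.5 & 59\\
Axial field, $10\Vcm$ & 2.72 & 2.63 & 3.7 & 42\\
Inhomogeneous, $F+\Lambda=20\Vcm$ & 3.40 & 2.39 & 3.1 & 39\\
\hline
\end{tabular}
\end{table}

The first row makes no allowance for electric fields. Even so, Eq.~(\ref{inh}) improves on it at $n=32$ up to $F+\Lambda=54\Vcm$, a budget that must include the space charge of the antiprotons.

For an emission angle $\theta$ against the field and $F=0$, the criterion reads
\begin{equation}
k\sin\theta<1 .
\end{equation}
Survival is thus governed by the same parameter $k$ as charge exchange. Atoms with $k<1$ are safe in every direction. Atoms with $k\le2$ are safe within $30^\circ$ of the field for every $n$ and $B$, whereas Eq.~(\ref{old}) allows them $11.5^\circ$ at $n=32$ and $1\,$T. The converter can therefore be brought closer to the antiprotons. Alternatively, the $11.5^\circ$ cone can be tilted by $18^\circ$. This would allow the converter to be moved off the trap axis, where it obstructs the antihydrogen flight path \cite{source}.

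These gains in survival do not by themselves establish a production rate, for two reasons. First, I have not calculated the excitation efficiency. The broadband absorption rate is expected to be nearly independent of $n$ and of the fields \cite{castelli,delos}, and the lasers must address the wider velocity range. Second, the cross-section in the field depends on $n$, $v$ and $\theta$ \cite{krasnicky}. At fixed $n$, the yield follows the acceptance only if the Ps flux per unit acceptance, the cross-section and the antiproton column density are maintained over the wider cone. The $n^4$ figure of merit would suggest a factor of 39 between $n=32$ and 80, but I do not claim it. It would need $v\lesssim2.7\times10^4\ms$, a narrower laser and a cross-section calculation at $1\,$T. The highest levels are mainly of interest for laser-cooled Ps \cite{cooling}.

The nearest goal is a direct test, by extending the self-ionization scan of Ref.~\cite{antonello} to $n=32$ in a region of small electric field. For thermal transverse velocities at temperature $T_{\rm Ps}$, the fraction below a limit $v_c$ is $1-\exp(-m_ev_c^2/k_BT_{\rm Ps})$. At $300\,$K and with uniform excitation, the cut-off in Eq.~(\ref{old}) leaves 4\% of the excited atoms, while the present result requires at least 22\% to escape self-ionization.

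\end{document}
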